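\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Surfaces with $p_g=q=2$]{Varieties of minimal degree and surfaces of general type with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Du, Jiang and Zhang, of minimal surfaces of general type with $p_g=q=2$ and $K^2=5$ or $6$.
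\end{abstract}
\maketitle

\section{Introduction}

All varieties in this note are defined over $\CC$.

Surfaces of general type with $p_g=q$ have the least possible holomorphic Euler characteristic. They are classified when $q\geq 3$ (see \cite{B1,HP,Pi}). For $q=2$, a minimal surface $S$ of this kind has $4\leq K_S^2\leq 9$, and the case $K_S^2=4$ is settled in \cite{CMLP}. Families with $K_S^2=5$ and $6$ were found in \cite{CH,PP1,PP2,PP3,AC,CS}; we recall them in Subsection \ref{examples}. Du, Jiang and Zhang proved that there are no others. Write $a_S:S\to A$ for the Albanese morphism.

\begin{theo}[\cite{DJZ}]\label{5}
Every minimal surface of general type with $p_g=q=2$ and $K^2=5$ is a Chen--Hacon surface.
\end{theo}

\begin{theo}[\cite{DJZ}]\label{6}
Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K_S^2=6$. Then $a_S$ is generically finite of degree $2$, $3$ or $4$. The surfaces with these degrees are precisely the PP2 surfaces of \cite{PP2}, the AC3 surfaces of \cite{AC} and the PP4 surfaces of \cite{PP3}, respectively.
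\end{theo}

Our purpose is to prove both theorems more simply. We use no result of \cite{DJZ}. As in that paper, the existence of the families and the description of the double covers with $K_S^2=6$ are quoted from the articles which introduced them.

Here is the plan. Following Chen and Hacon \cite{CH}, we write the trace-free part of $a_{S*}\omega_S$ as the quotient of a bundle of rank $\delta=h^0(L)$, where $L$ is a polarization on $\hat A=\Pic^0(A)$, by a homogeneous bundle of rank $r$. Then $\deg a_S=\delta+1-r$. This requires $V^1(\omega_S)$ to be finite, which we deduce from Arakelov's inequality on an \'etale cover. An intersection number then gives
$$\delta(K_S^2-6)+2(1-r)\geq 0,$$
and Theorem \ref{5} follows in a few lines.

The hard case is $K_S^2=6$ and $r=0$, where the inequality does not bound $\delta$. Our main observation is that, after an isogeny, the multiplication table of the Albanese cover consists of polynomials in the sections of $L$. Unless these sections satisfy a cubic equation, the cover is therefore pulled back from a linear projection of a variety of minimal degree. The Heisenberg group allows only the twisted cubic and the Veronese surface, which give the Chen--Hacon and the PP4 surfaces. A single application of Clifford's theorem and Riemann--Roch to a hyperplane section reduces the case $\delta\geq 4$ to this result and to two surfaces of minimal degree.

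Several steps are adapted from \cite{DJZ}: the linear system $|\eta|$ with its intersection numbers and the count of its base points (Section \ref{system}), the outline of the case $r=1$, the appeal to the bounds of Castelnuovo and Clifford, and the exclusion of a quadric by two pencils of genus $3$, which rests on an argument of Xiao \cite{X}. The use of Heisenberg symmetry comes from \cite{CH,PP3,AC}, and the equations in \cite{AC} already display the two families above as fibre products. What we add is the proof of Proposition \ref{finite}, the use of the above inequality for $K_S^2=5$, Section \ref{table}, and the reduction in Steps 1--3 of Theorem \ref{bound}. These remove the need for the Chen--Jiang decomposition, the classification of genus $2$ fibrations, cohomological rank functions, eventual maps, the Barja--Pardini--Stoppino inequality, Reider's theorem, the finite subgroups of $\mathrm{PGL}_3$, and the study of involutions for each type of polarization.

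\section{Preliminaries}

We write $\PP(V)$ for the projective space whose linear forms are the elements of $V$. Fibrations have connected fibres.

\subsection{The Fourier--Mukai transform}
Let $A$ be an abelian surface. The Poincar\'e bundle defines functors $\Phi:\mathrm D^b(A)\to\mathrm D^b(\hat A)$ and $\Psi:\mathrm D^b(\hat A)\to \mathrm D^b(A)$, and $\Phi$ is an equivalence with inverse $(-1_A)^*\Psi[2]$ (\cite[Theorem 2.2]{Mu}). The functor $\Psi$ sends a sheaf of length $r$ to a homogeneous bundle of rank $r$, that is, an iterated extension of $r$ elements of $\Pic^0(A)$.

Let $L$ be an ample line bundle on $\hat A$, with $\delta=h^0(L)=L^2/2$ and associated isogeny $\varphi_L:\hat A\to A$. Then $\cE_L:=\Phi^{-1}(L^{-1})$ is a vector bundle, namely the transform of $(-1_{\hat A})^*L^{-1}$, and by \cite[Proposition 3.11]{Mu}
\begin{equation}\label{mukai}
\varphi_L^*\cE_L\simeq L^{\oplus\delta}.
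\end{equation}

\subsection{Fibrations and generic vanishing}\label{fibrations}
Let $S$ be a minimal surface of general type. If $S$ is fibred in curves of genus $g$ over a curve of genus $b$, Arakelov's inequality (see \cite{B1}) reads
\begin{equation}\label{arakelov}
K_S^2\geq 8(g-1)(b-1).
\end{equation}
Put $V^1(\omega_S)=\{P\in\Pic^0(S)\mid H^1(\omega_S\otimes P)\neq0\}$. By Beauville's theorem \cite[Section 2]{B2}, if this set is infinite, then there is a fibration $f:S\to B$ with one of the following properties: either $g(B)\geq2$, or $g(B)=1$ and some torsion bundle $Q\in\Pic^0(S)\setminus f^*\Pic^0(B)$ is trivial on the general fibre.

\subsection{Heisenberg groups}\label{heisenberg}
The group $G=\ker\varphi_L$ is isomorphic to $(\ZZ_{\delta_1}\times\ZZ_{\delta_2})^2$, where $\delta_1\delta_2=\delta$. The theta group $\cG$ of $L$ is an extension of $G$ by $\CC^*$ whose centre is $\CC^*$. A representation of $\cG$ has \emph{weight} $k$ if each $t\in\CC^*$ acts as $t^k$. Every representation of weight $1$ is a sum of copies of the irreducible representation $V:=H^0(\hat A,L)$ (see \cite[Section 1]{M}). We need the following consequences.
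\begin{itemize}
\item[(H1)] The dimension of a representation of weight $\pm1$ is divisible by $\delta$.
\item[(H2)] $G$ acts faithfully on each irreducible nondegenerate invariant subvariety of $\PP(V^\vee)$. If $\delta\geq3$, such a subvariety is not a rational curve.
\end{itemize}
For (H2), note that a noncentral element of $\cG$ does not act as a scalar, so its fixed locus is a finite union of proper linear subspaces. Moreover a finite abelian subgroup of $\mathrm{PGL}_2$ is cyclic or isomorphic to $\ZZ_2^2$.

Suppose $\delta=3$. Any two generators of $G$ lift to elements $\sigma,\tau\in\cG$ of order $3$. There is then a \emph{Schr\"odinger basis} $(x_j)_{j\in\ZZ_3}$ of $V$, with $\sigma x_j=x_{j+1}$ and $\tau x_j=\zeta^jx_j$ for a primitive cube root of unity $\zeta$. We denote the dual basis by $(y_j)$.

\subsection{Varieties of minimal degree}\label{mindeg}
An integral nondegenerate variety $X\subset\PP^N$ has \emph{minimal degree} if $\deg X=\operatorname{codim}X+1$. By the theorem of del Pezzo and Bertini (\cite[Theorem 1]{EH}), it is a cone, with possibly empty vertex, over a smooth variety of minimal degree. The smooth ones are the linear spaces, the quadrics, the Veronese surface in $\PP^5$ and the rational normal scrolls. On a smooth scroll $p:X\to\PP^1$ we have
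\begin{equation}\label{scroll}
\omega_X(\dim X)\simeq p^*\cO_{\PP^1}(\deg X-2).
\end{equation}
The singular locus of $X$ is a linear space of dimension at most $\dim X-2$, so (H1) gives:
\begin{itemize}
\item[(H3)] In the projective space of a representation of weight $\pm1$, a $G$-invariant variety of minimal degree and of dimension at most $\delta$ is smooth.
\end{itemize}

\subsection{Gorenstein models}
The next lemma is standard.

\begin{lemm}\label{gorenstein}
Let $X$ be an integral projective Gorenstein surface with $\omega_X$ ample, birational to a minimal surface $T$ of general type. Then $K_T^2\leq K_X^2$, and if equality holds then $X$ is the canonical model of $T$.
\end{lemm}
\begin{proof}
Let $\mu:X'\to X$ be the minimal resolution of the normalization, and $\epsilon:X'\to T$ the contraction. The conductor is effective, so the negativity lemma gives $\mu^*K_X=K_{X'}+Z$ with $Z\geq0$. Also $K_{X'}=\epsilon^*K_T+E$ with $E\geq0$. For $D=Z+E$ we get
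$$K_X^2-K_T^2=\mu^*K_X\cdot D+\epsilon^*K_T\cdot D\geq0.$$
If both terms vanish, then $D^2=0$, and $D=0$ by the Hodge index theorem. Thus $X$ is normal, $\mu$ is crepant and $X'=T$.
\end{proof}

\subsection{The four families}\label{examples}
The \emph{Tschirnhausen bundle} of a finite flat cover $f$ is, for us, the dual of the trace-free part of $f_*\cO$. The surfaces below have $p_g=q=2$. Their existence and their invariants are established in the papers cited.

\begin{exam}[Chen--Hacon surfaces, \cite{CH,PP1}]\label{exCH}
By the definition in \cite{PP1}, these are the minimal surfaces with $K_S^2=5$ such that the Stein factorization of $a_S$ is a triple cover with Tschirnhausen bundle $\cE_L$, for some $L$ of type $(1,2)$.
\end{exam}

\begin{exam}[PP2 surfaces, \cite{PP2}]\label{exPP2}
These are minimal resolutions of double covers of a $(1,2)$-polarized abelian surface. The branch curve has twice the class of the polarization, and its singularities are negligible except for one ordinary quadruple point. By \cite[Theorem A]{PP2}, every minimal surface of general type with $p_g=q=2$, $K_S^2=6$ and $\deg a_S=2$ belongs to this family.
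\end{exam}

\begin{exam}[PP4 surfaces, \cite{PP3}, see also \cite{AC}]\label{exPP4}
These are the minimal surfaces whose canonical model is a flat quadruple cover of $A$ with Tschirnhausen bundle $\cE_L$, for some $L$ of type $(1,3)$. They have $K_S^2=6$ and $\deg a_S=4$.
\end{exam}

\begin{exam}[AC3 surfaces, \cite{AC,CS}]\label{exAC3}
For $L$ of type $(1,3)$, consider
$$X=\Big\{(z,y)\in\hat A\times\PP^2\ \Big|\ \sum_j x_j(z)y_j=\sum_j y_j^2y_{j+1}=0\Big\}.$$
When $X$ has at most rational double points, the minimal resolution of $X/G$ is an AC3 surface. It has $K_S^2=6$ and $\deg a_S=3$.
\end{exam}

\section{The structure of $a_{S*}\omega_S$}

From now on $S$ is a minimal surface of general type with $p_g=q=2$ and $K_S^2\leq7$.

\begin{prop}\label{finite}
The morphism $a_S$ is surjective and $V^1(\omega_S)$ is finite.
\end{prop}
\begin{proof}
By (\ref{arakelov}), $S$ has no fibration over a curve of genus $\geq2$. In particular $a_S(S)$ is not a curve. If $V^1(\omega_S)$ is infinite, we obtain $f:S\to B$ with $g(B)=1$ and $Q$ as in Subsection \ref{fibrations}. Let $k$ be the order of $Q$, let $\tilde S\to S$ be the associated cyclic \'etale cover, and let $g$ be the genus of the general fibre of $f$. This fibre splits completely in $\tilde S$. So $\tilde S$ is fibred in curves of genus $g$ over a cyclic cover $\tilde B\to B$ of degree $k$.

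The cover $\tilde B\to B$ is ramified, since otherwise $\tilde S=S\times_B\tilde B$ and $Q\in f^*\Pic^0(B)$. An abelian cover of a compact curve cannot have exactly one branch point, so $2g(\tilde B)-2\geq k$. As $\tilde S\to S$ is \'etale, the fibre of $f$ over a branch point has the form $eF$ with $e\geq2$. Since $F^2=0$, the positive integer $K_S\cdot F$ is even, and hence $g\geq3$. Now (\ref{arakelov}) gives
$$kK_S^2=K_{\tilde S}^2\geq 8(g-1)(g(\tilde B)-1)\geq 8k,$$
a contradiction.
\end{proof}

Put $d=\deg a_S\geq2$ and write $a_{S*}\omega_S=\cO_A\oplus\cM$, where $\cM$ is the kernel of the trace. The following argument is that of Chen and Hacon \cite[Section 3]{CH}.

\begin{prop}\label{resolution}
There are an ample line bundle $L$ on $\hat A$, a homogeneous bundle $\cH$ of rank $r\geq0$ on $A$ and an exact sequence
$$0\to\cH\to\cE_L\to\cM\to0.$$
In particular $d=\delta+1-r$, where $\delta=h^0(L)$.
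\end{prop}
\begin{proof}
By Grauert--Riemenschneider vanishing, $h^i(\omega_S\otimes a_S^*P)=h^i(P)+h^i(\cM\otimes P)$ for $P\in\hat A$. Hence $\chi(\cM)=1$ and $H^2(\cM\otimes P)=0$ for all $P$. By Proposition \ref{finite}, $H^1(\cM\otimes P)=0$ for all but finitely many $P$. Thus $R^2\Phi(\cM)=0$, the sheaf $\cT=R^1\Phi(\cM)$ has finite length $r$, and $R^0\Phi(\cM)$ has rank $1$. The last sheaf is locally the kernel of a map of free modules, so it is reflexive, and hence a line bundle $L^{-1}$.

Apply $\Phi^{-1}$ to the triangle $\cT[-2]\to L^{-1}\to\Phi(\cM)$. We find that $\Phi^{-1}(L^{-1})$ is a sheaf, an extension of $\cM$ by $\cH=(-1_A)^*\Psi(\cT)$. Its rank $d-1+r$ is positive. So $\chi(L)>0$ and $h^0(L)=h^2(L^{-1})>0$, which means that $L$ is ample.
\end{proof}

\begin{rema}\label{tsch}
The Stein factorization of $a_S$ is a normal surface, hence flat over $A$. By duality its Tschirnhausen bundle agrees with $\cM$ outside a finite set. If $r=0$, this bundle is therefore $\cM=\cE_L$.
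\end{rema}

\section{The linear system $|K_{\hat S}-\hat a^*L|$}\label{system}

Let $\hat a:\hat S\to\hat A$ be the base change of $a_S$ by $\varphi_L$. Since $a_S$ is surjective on fundamental groups, $\hat S$ is connected and $\hat a$ has the same property. The group $G$ acts freely on $\hat S$ with quotient $S$. Put
$$H=\hat a^*L,\qquad \eta=K_{\hat S}-H,\qquad W=\Hom(L,\varphi_L^*\cE_L).$$
By (\ref{mukai}), $W$ is a representation of weight $-1$ and dimension $\delta$, so $W\simeq V^\vee$. We have $\hat a_*\omega_{\hat S}=\cO_{\hat A}\oplus\varphi_L^*\cM$ and an equivariant exact sequence
\begin{equation}\label{main}
0\to\varphi_L^*\cH\to W\otimes L\to\varphi_L^*\cM\to0.
\end{equation}
The bundle $\varphi_L^*\cH\otimes L^{-1}$ has neither $H^0$ nor $H^1$, so $H^0(\hat S,\eta)=W$. Let $\psi:\hat S\dashrightarrow\PP(W)$ be the $G$-equivariant map given by $|\eta|$.

\begin{lemm}\label{basic}\leavevmode
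\begin{enumerate}
\item $\eta^2=\delta^2(K_S^2-6)+2\delta(1-r)$ and $K_{\hat S}\cdot\eta=\delta^2(K_S^2-4)$.
\item $h^1(\omega_{\hat S}\otimes\hat a^*P)=h^1(P)+h^2(\varphi_L^*\cH\otimes P)$ for all $P\in\Pic^0(\hat A)$.
\item The image under $\psi$ of a general fibre of $\hat a$ spans a $\PP^{d-2}$.
\item Let $f:\hat S\to C$ be a morphism to a smooth curve of positive genus. If $G$ acts trivially on $f^*H^0(\omega_C)$, then $f$ is constant on the fibres of $\hat a$.
\end{enumerate}
\end{lemm}
\begin{proof}
By (\ref{main}), $\chi(K_{\hat S}+tH)=(1-r)\delta t^2+\delta^2(t+1)^2$. Riemann--Roch gives $K_{\hat S}\cdot H=4\delta^2$ and $H^2=2\delta(\delta+1-r)$. Together with $K_{\hat S}^2=\delta^2K_S^2$, this proves (1). Statements (2) and (3) follow from (\ref{main}), because $L\otimes P$ has no higher cohomology and $\cM$ has rank $d-1$.

In (4), the forms descend to $S$, so they are pulled back from $\hat A$. Two points in a fibre of $\hat a$ are joined by a path whose image in $\hat A$ is a contractible loop. The forms integrate to zero along this path. Since the Abel--Jacobi map of $C$ is injective, the two points have the same image under $f$.
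\end{proof}

\begin{prop}\label{inequality}
We have $\eta^2\geq0$, that is,
$$\delta(K_S^2-6)+2(1-r)\geq0.$$
If $\eta^2<\delta^2$, then $|\eta|$ is base point free.
\end{prop}
\begin{proof}
Write the image of $a_S^*\cM\to\omega_S$ as $\mathfrak b\cdot\omega_S$. By (\ref{main}), the base ideal of $|\eta|$ is the pull-back of $\mathfrak b$.

We claim that $\mathfrak b$ is trivial at each point $p$ lying in a finite fibre of $a_S$. Let $\theta$ be the pull-back of a nonzero $2$-form on $A$. The sheaf $a_{S*}\omega_S=\cO_A\theta\oplus\cM$ generates $\omega_S$ at $p$, which proves the claim if $\theta(p)=0$. Otherwise $a_S$ is \'etale at $p$. Over a small ball around $a_S(p)$, take the form equal to $(d-1)\theta$ on the sheet through $p$ and to $-\theta$ elsewhere. It has trace zero and does not vanish at $p$.

Choose a sequence of blow-ups $\rho:S'\to S$ with $\mathfrak b\cO_{S'}=\cO_{S'}(-Z)$. By the claim, $Z$ is contracted to points of $A$. So the square of the moving part of $|\eta|$ on $S'\times_S\hat S$ is
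$$\eta^2-\delta^2\,(2\rho^*K_S\cdot Z-Z^2),$$
and this number is nonnegative. The integer in parentheses is positive unless $Z=0$, because $K_S$ is nef and a nonzero contracted divisor has negative square. Both assertions follow.
\end{proof}

\section{The multiplication table of the Albanese cover}\label{table}

In this section we assume $r=0$. Let $\overline S\to\hat A$ be the finite part of the Stein factorization of $\hat a$, and put $U=W^\vee$. By Remark \ref{tsch},
$$\hat a_*\cO_{\hat S}=\cO_{\hat A}\oplus(U\otimes L^{-1}).$$
In a basis $u_1,\dots,u_\delta$ of $U$, the multiplication takes the form
\begin{equation}\label{mult}
u_iu_j=\sum_kc_{ij}^ku_k+q_{ij},\qquad c_{ij}^k\in V=H^0(L),\quad q_{ij}\in H^0(L^{\otimes2}).
\end{equation}
Let $\beta:\hat A\dashrightarrow\PP(V)$ be the map given by $|L|$, and let $B$ be the closure of its image.

\begin{lemm}\label{constants}
Assume that $\delta\geq2$.
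\begin{enumerate}
\item Each $q_{ij}$ lies in the image of $\Sym^2V$.
\item The base locus of $|L|$ is finite, and it is empty if $\delta\geq3$.
\item For $z$ outside the branch locus of $\hat a$, the set $\psi(\hat a^{-1}(z))$ depends only on $\beta(z)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) As for triple and quadruple covers \cite{Mi,HM}, this comes from associativity. Choose $k\neq i$ and compare the coefficients of $u_k$ in $(u_iu_j)u_k=u_i(u_ju_k)$. The result is
$$q_{ij}=\sum_m\big(c_{jk}^mc_{im}^k-c_{ij}^mc_{mk}^k\big).$$

(2) By (1), the fibre of $\overline S$ over a base point has algebra $\CC\oplus U$ with $U\cdot U=0$, so it is not curvilinear. But over a general point of any curve in $\hat A$, the normal surface $\overline S$ is locally given by $(s,t)\mapsto(s^e,t)$. Hence the base locus is finite. It has at most $L^2=2\delta$ points and is a union of $G$-orbits, each with $\delta^2$ points.

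(3) The algebra of functions on $\hat a^{-1}(z)$ is $\CC\oplus U\simeq\CC^d$. Its dual is the fibre of $\hat a_*\omega_{\hat S}$, in which $W$ is the annihilator of $1$. An element of $W$ vanishes at $p\in\hat a^{-1}(z)$ exactly when it kills the characteristic function of $p$. So $\psi(\hat a^{-1}(z))$ consists of the lines in $U$ spanned by the $U$-components of the primitive idempotents. If $\beta(z)=\beta(z')$, we can trivialize $L$ at $z$ and $z'$ so that each section of $L$ takes the same value at both points. By (1), the two algebra structures on $\CC\oplus U$ then coincide.
\end{proof}

\begin{theo}\label{pullback}
Assume that $r=0$, that $\delta\geq2$, and that no nonzero cubic form vanishes on $B$. Then $\delta=2$ or $3$. Away from the base points of $|L|$, the cover $\overline S\to\hat A$ is the pull-back by $\beta$ of a finite morphism $\pi:\PP^{\delta-1}\to\PP(V)$ of degree $\delta+1$.
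\end{theo}
\begin{proof}
No quadric contains $B$ either, so each $q_{ij}$ comes from a unique element of $\Sym^2V$. Thus (\ref{mult}) defines a commutative, graded, $\cG$-equivariant multiplication on the free $\Sym V$-module $R$ with basis $1,u_1,\dots,u_\delta$, where $\deg u_i=1$. Associativity amounts to the vanishing of certain forms of degrees $2$ and $3$. These forms vanish on $B$, so they are zero. We obtain a $G$-invariant subscheme
$$X=\operatorname{Proj}R\subset\PP(V\oplus U)=\PP^{2\delta-1}$$
and a finite flat linear projection $\pi:X\to\PP(V)$ with $\pi_*\cO_X=\cO\oplus(U\otimes\cO(-1))$. By construction the pull-back of $\pi$ by $\beta$ is $\overline S$.

We check that $X$ is integral. Let $b$ be the generic point of $B$. The fibre of $\pi_*\cO_X$ at $b$ becomes the field $\CC(\hat S)$ after extension of scalars to $\CC(\hat A)$, so it is a field. The stalk $(\pi_*\cO_X)_b$ is therefore local and \'etale over a regular local ring, hence a domain. As $\pi_*\cO_X$ is locally free, $X$ is integral.

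Now $X$ is nondegenerate, of dimension $\delta-1$, codimension $\delta$ and degree $\delta+1$. So it has minimal degree, and it is smooth by (H3). If $\delta=2$, it is a twisted cubic. Suppose that $\delta\geq3$. Duality for $\pi$ gives an equivariant isomorphism
$$\pi_*\omega_X(\delta-1)\simeq\cO(-1)\oplus(W\otimes\cO),$$
so $|\omega_X(\dim X)|$ defines a $G$-equivariant map from $X$ to $\PP(W)$. If $X$ were a scroll, the image would be a rational normal curve by (\ref{scroll}), contrary to (H2). Hence $X$ is the Veronese surface and $\delta=3$.
\end{proof}

\begin{coro}\label{small}
If $r=0$ and $\delta\leq3$, then $K_S^2\leq\delta+3$. If moreover $K_S^2=6$, then $S$ is a PP4 surface.
\end{coro}
\begin{proof}
In each case we apply Lemma \ref{gorenstein} to $T=\hat S$, which has $K_{\hat S}^2=\delta^2K_S^2$.

If $\delta=1$, then $\overline S$ is a flat double cover whose dualizing sheaf is the pull-back of $L$. So $K_{\overline S}^2=4$.

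If $\delta=2$ or $3$, then $B=\PP(V)$ by Lemma \ref{constants}(2), and Theorem \ref{pullback} applies. For $\delta=2$, write $\pi=(f_0:f_1)$ with binary cubics $f_i$, and $\beta=(x_0:x_1)$. The divisor $\{x_0f_1=x_1f_0\}\subset\hat A\times\PP^1$ coincides with $\overline S$ outside finitely many curves. So it is integral and birational to $\hat S$. Its dualizing sheaf is the restriction of $L\boxtimes\cO(1)$, which is ample with square $5L^2=20$.

For $\delta=3$, the map $\beta$ is a morphism and $\pi$ is given by quadrics, so $\omega_\pi=\cO_{\PP^2}(3)$. By base change $\overline S$ is Gorenstein and $2K_{\overline S}$ is the pull-back of $3L$. Hence $K_{\overline S}$ is ample and $K_{\overline S}^2=\frac94\cdot4\cdot6=54$.

This proves the inequality. If $K_S^2=6$, then $\delta=3$ and $\overline S$ is the canonical model of $\hat S$. So the canonical model of $S$ is the Stein factorization $\overline S/G$ of $a_S$, whose Tschirnhausen bundle is $\cE_L$.
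\end{proof}

\section{Minimal surfaces with $p_g=q=2$ and $K_S^2=5$}

\begin{proof}[Proof of Theorem \ref{5}]
Proposition \ref{inequality} gives $\delta\leq2(1-r)$, so $r=0$ and $\delta\leq2$. The first case of Corollary \ref{small} excludes $\delta=1$. Hence $L$ has type $(1,2)$ and $d=3$. By Remark \ref{tsch} the Tschirnhausen bundle is $\cE_L$, so $S$ is a Chen--Hacon surface.
\end{proof}

\section{Minimal surfaces with $p_g=q=2$ and $K_S^2=6$}

Let $K_S^2=6$. By Lemma \ref{basic}(1),
$$\eta^2=2\delta(1-r),\qquad K_{\hat S}\cdot\eta=2\delta^2.$$
Proposition \ref{inequality} shows that $r\leq1$, and that $|\eta|$ is base point free as soon as $\delta\geq3$.

\subsection{The case $r=1$}

\begin{theo}\label{r1}
If $r=1$ and $d\geq3$, then $d=3$ and $S$ is an AC3 surface.
\end{theo}
\begin{proof}
Here $\delta=d\geq3$ and $\eta^2=0$. So $\psi$ has a Stein factorization $\hat S\xrightarrow{f}C\to\PP(W)$ with $C$ a smooth curve. By (H2), $G$ acts faithfully on $C$ and $g(C)\geq1$. By Lemma \ref{basic}(2), $q(\hat S)\leq3$, with equality only if the line bundle $\varphi_L^*\cH$ is trivial.

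Suppose that $g(C)\geq2$. Then $f^*\Pic^0(C)$ is contained in $V^1(\omega_{\hat S})$. Since $q(\hat S)\leq3$, it meets $\hat a^*\Pic^0(\hat A)$ in an infinite set. This contradicts Lemma \ref{basic}(2). So $C$ is elliptic.

By Lemma \ref{basic}(3) and (4), $G$ acts nontrivially on $H^0(\omega_C)$. In particular $q(\hat S)=3$. The image of $G$ in $\mathrm{GL}(H^0(\omega_C))$ is generated by a root of unity $\epsilon$ of order $2$, $3$, $4$ or $6$. As $G$ is abelian, the kernel consists of translations by points killed by $1-\epsilon$, and there are respectively $4$, $3$, $2$ or $1$ such points. Therefore $\delta^2=|G|\leq9$ and $\delta=3$. Since $|\eta|$ is complete, $C$ is embedded in $\PP(W)$ as a smooth plane cubic.

The line $H^0(\varphi_L^*\cH)\subset W\otimes V$ is $G$-stable, and by (\ref{main}) it gives a bilinear equation for the image of $(\hat a,f):\hat S\to\hat A\times C$. The eigenvectors of $G$ in $W\otimes V=\operatorname{End}(V)$ are the elements of $\cG$, because these account for $\delta^2$ distinct characters. After composing $\hat a$ with a translation in $G$, we may thus assume that the equation is the identity $\sum x_jy_j$. Let $X\subset\hat A\times C$ be its divisor.

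The sheaf $\omega_X$ is the restriction of the ample bundle $L\boxtimes\cO_C(1)$. It pulls back to $H+\eta=K_{\hat S}$, and $K_X^2=54=K_{\hat S}^2$. The degree of $(\hat a,f)$ divides $3$, and it is not $3$ by Lemma \ref{basic}(3). So the image is a component of $X$ which has the same $\omega_X$-degree as $X$. Hence $X$ is integral and birational to $\hat S$. By Lemma \ref{gorenstein} it is the canonical model of $\hat S$, and $X/G$ is that of $S$.

It remains to normalize the equation of $C$, as in \cite{AC}. The elements of $\cG$ of order dividing $3$ form a group, which acts on this equation through a character of $G$. Choose the generators of Subsection \ref{heisenberg} with $\sigma$ in the kernel of the character. The $\sigma$-invariant cubics are spanned by
$$\sum y_j^3,\qquad y_0y_1y_2,\qquad \sum y_j^2y_{j+1},\qquad\sum y_j^2y_{j-1},$$
on which $\tau$ acts by $1,1,\zeta^{-1},\zeta$. If $\tau$ fixed the equation, then $\sigma$ and $\tau$, which have determinant $1$, would both fix the residue form generating $H^0(\omega_C)$. We have excluded this. So the equation is one of the last two cubics. Replacing $\sigma,\tau$ by their inverses, and $j$ by $-j$, exchanges these two. Thus $X$ is as in Example \ref{exAC3}.
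\end{proof}

\subsection{The case $r=0$}
We first record a special case of an argument of Xiao \cite{X}.

\begin{lemm}\label{pencil}
Let $\Gamma$ be a general fibre of a fibration $S\to\PP^1$. If $g(\Gamma)\leq3$, then $g(\Gamma)=3$ and $|\Gamma|$ is the moving part of $|K_S|$.
\end{lemm}
\begin{proof}
A morphism from $S$ to an abelian variety which contracts $\Gamma$ factors through $\PP^1$, so it is constant. Hence $a_S(\Gamma)$ generates $A$, and $H^1(\cO_S)\to H^1(\cO_\Gamma)$ is injective. Dually, $H^0(\omega_\Gamma)\to H^1(\omega_S)$ is surjective. So $h^0(K_S+\Gamma)=p_g+g(\Gamma)-q=g(\Gamma)$, and the base point free pencil trick gives
$$h^0(K_S-\Gamma)\geq2p_g-g(\Gamma)=4-g(\Gamma)>0.$$
As $|K_S|$ is a pencil, its moving part is $|\Gamma|$ and $h^0(K_S-\Gamma)=1$.
\end{proof}

\begin{theo}\label{bound}
If $r=0$, then $\delta\leq3$.
\end{theo}
\begin{proof}
Assume that $\delta\geq4$. Since $\eta^2=2\delta$, the morphism $\psi$ has some degree $m$ onto a surface $\Sigma\subset\PP^{\delta-1}$ of degree $n$, with
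$$mn=2\delta.$$
Let $Y$ be the minimal resolution of the normalization of $\Sigma$; the group $G$ acts on it. A general hyperplane cuts out smooth connected curves $C\subset\hat S$ and $D\subset Y$, and $C$ covers $D$ with degree $m$.

\medskip
\emph{Step 1: $h^0(\cO_D(1))=\delta-1$.}
Let $w\in W$ be the equation of $C$. By Lemma \ref{basic}(2), $q(\hat S)=2$, so $H^1(\cO_{\hat S})=H^1(\cO_{\hat A})$. The map
$$w:\cO_{\hat A}\to\hat a_*\cO_{\hat S}(\eta)=L^{-1}\oplus(W\otimes\cO_{\hat A})$$
is a split injection. Hence $w:H^1(\cO_{\hat S})\to H^1(\eta)$ is injective, and $h^0(\eta|_C)=\delta-1$. The claim follows from the inclusions $W/\CC w\subset H^0(\cO_D(1))\subset H^0(\eta|_C)$.

\medskip
\emph{Step 2: $\cO_D(1)$ is nonspecial.}
Otherwise Clifford's theorem gives $n\geq2\delta-4$. So either $m=1$, or $m=2$ and $\delta=4$. If $m=1$ and $\delta\geq5$, a general projection maps $C$ birationally onto a nondegenerate curve of degree $2\delta$ in $\PP^3$. Castelnuovo's bound (\cite[Chapter III, \S2]{ACGH}) then gives $g(C)\leq(\delta-1)^2$, whereas $g(C)=\delta^2+\delta+1$ by adjunction.

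Hence $\delta=4$ and $m\leq2$. By Lemma \ref{constants}(2) and (3), $\beta$ is a finite morphism with $\deg\beta\leq m$. So $B\subset\PP^3$ is a surface of degree $8/\deg\beta\geq4$, and it lies on no cubic. This contradicts Theorem \ref{pullback}.

\medskip
\emph{Step 3: $\Sigma$ is a smooth quadric in $\PP^3$.}
By Steps 1 and 2,
$$n=\delta-2+g(D)\qquad\text{and}\qquad h^0(\omega_Y|_D)=h^1(\cO_D(1))=0.$$
The curves $D$ cover a dense subset of $Y$, so $p_g(Y)=0$. This has two consequences. First, $m\geq2$, so that $n\leq\delta$ and $g(D)\leq2$. Second, $q(Y)\leq1$, because two independent $1$-forms on $\hat S$ have nonzero wedge product. Consider the exact sequence
$$0\to H^0(\omega_Y(1))\to H^0(\omega_D)\to H^1(\omega_Y).$$
Its first term has weight $-1$ and dimension at most $2$, so it is zero by (H1). Thus $g(D)\leq q(Y)\leq1$, and $n=\delta-1$ or $\delta-2$. Since $n$ divides $2\delta$ and $\delta\geq4$, we are left with
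$$(\delta,n,m)=(4,2,4)\quad\text{or}\quad(6,4,3).$$
In both cases $\Sigma$ has minimal degree. It is smooth by (H3), so $K_\Sigma^2=8$ or $9$. The $G$-linearized bundle $\psi^*\omega_\Sigma$ descends to $S$, so $\delta^2$ divides $mK_\Sigma^2$. This rules out $\delta=6$.

\medskip
\emph{Step 4: the quadric is impossible.}
The group $G$ has order $16$ and exponent dividing $4$, and it acts faithfully on $\Sigma=\PP^1\times\PP^1$. An abelian subgroup of $\mathrm{PGL}_2$ of exponent dividing $4$ has order at most $4$. If an element of $G$ exchanged the rulings, the subgroup of order $8$ preserving them would commute with it, and would thus act faithfully on each factor. So $G$ preserves the rulings, and it acts on the $i$-th factor through a group $G_i$ of order at most $4$.

Let $p_1,p_2:\hat S\to\PP^1$ be the components of $\psi$, with fibres $F_1,F_2$, so that $F_1+F_2\sim\eta$. The map $p_i$ descends to $S\to\PP^1/G_i$, whose fibres pull back to $|G_i|F_i$. Let $\Gamma_i\subset S$ be a connected component of a general fibre. Then $\Gamma_1\cdot\Gamma_2>0$ and
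$$K_S\cdot(\Gamma_1+\Gamma_2)\leq\tfrac4{16}\,K_{\hat S}\cdot\eta=8,$$
that is, $g(\Gamma_1)+g(\Gamma_2)\leq6$.

The base of the Stein factorization of $p_i$ is rational. Indeed, all $1$-forms on $\hat S$ are $G$-invariant, so otherwise Lemma \ref{basic}(4) would show that $\psi$ sends each fibre of $\hat a$ into a line, contrary to Lemma \ref{basic}(3). Hence each $\Gamma_i$ is a general fibre of a fibration $S\to\PP^1$. By Lemma \ref{pencil} both genera are at least $3$, so both equal $3$, and both pencils are the moving part of $|K_S|$. This contradicts $\Gamma_1\cdot\Gamma_2>0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{6}]
We have $d\geq2$ by Proposition \ref{finite} and $r\leq1$ by Proposition \ref{inequality}. If $r=0$, Theorem \ref{bound} and Corollary \ref{small} show that $S$ is a PP4 surface, with $d=4$. If $r=1$ and $d\geq3$, then $d=3$ and $S$ is an AC3 surface by Theorem \ref{r1}. In the remaining case $d=2$, and $S$ is a PP2 surface by the result quoted in Example \ref{exPP2}. Conversely, the three families have these invariants, as recalled in Subsection \ref{examples}.
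\end{proof}

\begin{thebibliography}{CMLP}

\bibitem[AC]{AC} M. Alessandro and F. Catanese, \emph{On the components of the Main Stream of the moduli space of surfaces of general type with $p_g=q=2$}, arXiv:2212.14872.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[B1]{B1} A. Beauville, \emph{L'in\'egalit\'e $p_g\geq2q-4$ pour les surfaces de type g\'en\'eral}, appendix to O. Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem[B2]{B2} A. Beauville, \emph{Annulation du $H^1$ pour les fibr\'es en droites plats}, Lecture Notes in Math. \textbf{1507}, Springer, 1992, 1--15.

\bibitem[CS]{CS} F. Catanese and E. Sernesi, \emph{The Hesse pencil and polarizations of type $(1,3)$ on Abelian surfaces}, arXiv:2212.14877.

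\bibitem[CH]{CH} J. A. Chen and C. D. Hacon, \emph{A surface of general type with $p_g=q=2$ and $K_X^2=5$}, Pacific J. Math. \textbf{223} (2006), 219--228.

\bibitem[CMLP]{CMLP} C. Ciliberto, M. Mendes Lopes and R. Pardini, \emph{The classification of minimal irregular surfaces of general type with $K^2=2p_g$}, Algebr. Geom. \textbf{1} (2014), 479--488.

\bibitem[DJZ]{DJZ} J. Du, Z. Jiang and G. Zhang, \emph{Cohomological rank functions and surfaces of general type with $p_g=q=2$}, arXiv:2309.05097.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

\bibitem[HP]{HP} C. D. Hacon and R. Pardini, \emph{Surfaces with $p_g=q=3$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2631--2638.

\bibitem[HM]{HM} D. Hahn and R. Miranda, \emph{Quadruple covers of algebraic varieties}, J. Algebraic Geom. \textbf{8} (1999), 1--30.

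\bibitem[Mi]{Mi} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[M]{M} D. Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. \textbf{1} (1966), 287--354.

\bibitem[PP1]{PP1} M. Penegini and F. Polizzi, \emph{On surfaces with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$}, Osaka J. Math. \textbf{50} (2013), 643--686.

\bibitem[PP2]{PP2} M. Penegini and F. Polizzi, \emph{Surfaces with $p_g=q=2$, $K^2=6$ and Albanese map of degree $2$}, Canad. J. Math. \textbf{65} (2013), 195--221.

\bibitem[PP3]{PP3} M. Penegini and F. Polizzi, \emph{A new family of surfaces with $p_g=q=2$ and $K^2=6$ whose Albanese map has degree $4$}, J. London Math. Soc. \textbf{90} (2014), 741--762.

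\bibitem[Pi]{Pi} G. P. Pirola, \emph{Surfaces with $p_g=q=3$}, Manuscripta Math. \textbf{108} (2002), 163--170.

\bibitem[X]{X} G. Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. \textbf{55} (1987), 597--602.

\end{thebibliography}
\end{document}
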